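\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NV}{\mathcal{N}}
\newcommand{\J}{{\sf J}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\st}{\stackrel{\text{def}}{=}}

\begin{document}

\title{Residue families, shift operators and Green's formula}
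\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juhl and {\O}rsted showed that the residue families of conformal geometry are
boundary restrictions of compositions of second-order shift operators. Their proof
uses global eigenfunctions of the Laplacian of a Poincar\'e metric and the
meromorphic continuation of a family of distributions. We deduce the theorem from a
single Taylor coefficient of Green's formula for two smooth functions. The proof is
local and needs only the product rule and the symmetry of the Laplacian on a slice.
It leads quickly to the formulas for GJMS operators and $Q$-curvatures in terms of
shift operators, and it also covers the residue families of singular Yamabe metrics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of the main results}\label{intro}

Many conformal invariants of a Riemannian manifold $(M^n,h)$ can be read off from
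the asymptotics of a Poincar\'e metric with conformal infinity $[h]$. The residue
families of Juhl \cite{J} collect a large part of this information in one-parameter
families of differential operators. They are curved counterparts of the symmetry
breaking differential operators of representation theory, and they contain the GJMS
operators and Branson's $Q$-curvatures. In \cite{JO1}, Juhl and {\O}rsted, who
attribute essential ideas to Fischmann, proved that these families factor into
explicit second-order operators. The aim of this paper is an elementary proof of
that theorem.

We first describe the two sides of the formula. Let $h_r$ be a smooth family of
metrics on $M$ with $h_0=h$. On $M_+ = [0,\varepsilon) \times M$ and on its interior,
respectively, we have the metrics
$$
   \bar{g} = dr^2 + h_r \quad \mbox{and} \quad g_+ = r^{-2} \bar{g}.
$$
We write $dvol(h_r) = v \, dvol(h)$, denote $r$-derivatives by a dot, and let
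$\iota^*$ be the restriction to $r=0$. The {\em shift operators} and their
compositions are
\begin{align}
   S(\lambda) & \st r \Delta_{\bar{g}} - (2\lambda-n+1) \partial_r
   - (\lambda-n+1) \dot{v}/v, \label{shift} \\
   S_N(\lambda) & \st S(\lambda) \circ S(\lambda+1) \circ \cdots \circ S(\lambda+N-1),
   \qquad S_0(\lambda) \st \id. \notag
\end{align}
On the other side, the formal eigenfunctions of $\Delta_{g_+}$ define rational
families of operators $\delta_N(\lambda): C^\infty(M_+) \to C^\infty(M)$. If $g_+$ is
an even Poincar\'e metric, the {\em residue families} $D_N^{res}(h;\lambda)$ are
polynomial normalizations of these. The definitions are recalled in Section
\ref{prel}. The main theorem of \cite{JO1} (Theorem 2 and Corollary 4.2 there) reads
as follows.

\begin{thm}\label{T1} Let $g_+$ be an even Poincar\'e metric in normal form relative
to $h$. Let $N \in \N_0$, with $2N \le n$ if $n$ is even. Then, for all
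$\lambda \in \C$,
\begin{align*}
   \iota^* S_{2N}(\lambda\!+\!n\!-\!2N)
   & = (-2N)_N \left(\lambda+\tfrac{n+1}{2}-2N\right)_N D_{2N}^{res}(h;\lambda), \\
   \iota^* S_{2N+1}(\lambda\!+\!n\!-\!2N\!-\!1)
   & = 2 (-2N\!-\!1)_{N+1} \left(\lambda+\tfrac{n-1}{2}-2N\right)_{N+1}
   D_{2N+1}^{res}(h;\lambda).
\end{align*}
\end{thm}

Up to normalization, this is a special case of the next result, which contains
\cite[Theorem 4.1]{JO1}.

\begin{thm}\label{T2} For every smooth family $h_r$ and every $N \in \N$, we have
\begin{equation}\label{step}
   \delta_{N-1}(\lambda) \circ S(\lambda+N-1) = N (n-2\lambda-N) \, \delta_N(\lambda)
\end{equation}
and
\begin{equation}\label{product}
   \iota^* S_N(\lambda) = (-N)_N (2\lambda-n+1)_N \, \delta_N(\lambda)
\end{equation}
as identities of rational functions of $\lambda$.
\end{thm}

The proof of \eqref{product} in \cite{JO1} has four steps. First, the collar is
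embedded in a complete asymptotically hyperbolic manifold, and the Poisson operator
of Graham and Zworski \cite{GZ} supplies exact eigenfunctions $u$ with spectral
parameter on the critical line. This step depends on the resolvent construction of
Mazzeo and Melrose \cite{MM}. Second, a Bernstein-Sato identity continues the
distributions $r^z u$ meromorphically in $z$. Third, the shift operators are moved
onto the test function, the boundary terms are shown to vanish, and residues are
compared. Fourth, the result is continued off the critical line. The extension to
singular Yamabe metrics in \cite[Section 8]{JO2} also uses the Bernstein-Sato
argument. For the flat metric, the theorem is due to Clerc \cite{C} and to Fischmann,
{\O}rsted and Somberg \cite{FOS}.

We replace the four steps by one computation with smooth functions. Let
$\langle U,\varphi \rangle_N$ be the $N$-th Taylor coefficient of
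$r \mapsto \int_M U \varphi \, dvol(h_r)$. Then
\begin{equation}\label{key}
   \langle U, S(\lambda\!+\!N\!-\!1) \varphi \rangle_{N-1}
   - \langle S(n\!-\!\lambda\!-\!1) U, \varphi \rangle_{N-1}
   = N (n\!-\!2\lambda\!-\!N) \langle U,\varphi \rangle_N.
\end{equation}
The reason is that the Wronskian of $U$ and $\varphi$ enters Green's formula for
these two operators only through $r\partial_r - (N-1)$, which annihilates $r^{N-1}$.
Now $\delta_N(\lambda)$ is defined by $\langle U,\cdot \rangle_N$ for a polynomial $U$
in $r$ for which the second term of \eqref{key} vanishes. Thus \eqref{key} is the
recursion \eqref{step}, and \eqref{product} follows by iteration. In \cite{JO1}, the
recursion is a corollary of the product formula.

The ingredients have a history. Green's formula underlies the third step above as
well. The device of extracting a single coefficient from it was used by Fefferman and
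Graham \cite{FG2} for the self-adjointness of the GJMS operators, and by Graham and
Juhl \cite{GJ} for the holographic formula for $Q$-curvature. The operator
$S(\lambda)$ and its relation \eqref{conj} to $\Delta_{g_+}$ go back to \cite{GZ}.
Closest to \eqref{key} is the work of Gover and Waldron on the Laplace-Robin operator,
which agrees with $S(\lambda)$, up to conventions, for Einstein $g_+$. They prove an
$sl(2)$-relation \cite{GW1} and an integration by parts formula \cite{GW2}, from which
\eqref{key} can also be derived in that case. In \cite{GW2} they use these to treat
volume expansions, which correspond to $U=1$ and $\lambda=0$. The contribution of the
present paper is that \eqref{key}, applied to a truncated formal eigenfunction, is
already the whole proof of Theorem \ref{T2}. No result of the papers just named is
used in that proof.

As an application, we recover the formulas for the GJMS operators $P_{2N}$ and the
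$Q$-curvatures $Q_{2N}$ in \cite[Theorems 4 and 5.6]{JO1}; see also
\cite[Theorems 4.5 and 4.7]{GW1}.

\begin{thm}\label{T3} Let $g_+$ be as in Theorem \ref{T1}. Let $N \in \N$, with
$2N \le n$ if $n$ is even. Then
\begin{align}
   \iota^* S_{2N}\left(\tfrac{n}{2}-N\right) & = ((2N-1)!!)^2 P_{2N}(h) \iota^*,
   \label{P-formula} \\
   \iota^* S_{2N-1}\left(\tfrac{n}{2}-N\right) (\dot{v}/v)
   & = (-1)^N ((2N-1)!!)^2 Q_{2N}(h). \label{Q-formula}
\end{align}
\end{thm}

Theorems 1 and 3 of \cite{JO1} concern shift operators alone and are not discussed
here.

Section \ref{prel} contains the definitions, and Section \ref{proof} the proofs of
Theorems \ref{T1} and \ref{T2}. The remaining two sections are supplements. In Section
\ref{appl} we derive Theorem \ref{T3}, and in Section \ref{epi} we carry the argument
over to the setting of \cite{JO2}.

\section{Preliminaries}\label{prel}

\subsection{Notation}

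Let $\N = \{1,2,\dots\}$, $\N_0 = \N \cup \{0\}$ and $(a)_N = a(a+1)\cdots(a+N-1)$.
For a smooth function $\psi$ of $r$, possibly depending also on a point of $M$, the
symbol $[\psi]_j$ denotes the coefficient of $r^j$ in its Taylor series at $r=0$.
Laplacians are non-positive, so that
\begin{equation}\label{Laplace}
   \Delta_{\bar{g}} = v^{-1} \partial_r \, v \, \partial_r + \Delta_{h_r}
   \quad \mbox{and} \quad
   \Delta_{g_+} = r^2 \Delta_{\bar{g}} - (n-1) r \partial_r.
\end{equation}
Let $U,\varphi \in C^\infty(M_+)$, where $U$ is supported in
$[0,\varepsilon) \times K$ for some compact $K \subset M$. We set
$$
   \langle U,\varphi \rangle_N \st \left[ \int_M U \varphi \, dvol(h_r) \right]_N
   = \int_M [v U \varphi]_N \, dvol(h).
$$
Formal adjoints on $M$ refer to the bilinear form $\int_M f_1 f_2 \, dvol(h)$.

\subsection{Solution operators}

By \eqref{Laplace} and the product rule,
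\begin{equation}\label{conj}
   (\Delta_{g_+} + \lambda(n-\lambda)) (r^\lambda U)
   = r^{\lambda+1} S(n-\lambda-1) U,
\end{equation}
where
$$
   S(n-\lambda-1) = r \partial_r^2 + (2\lambda-n+1) \partial_r + r \Delta_{h_r}
   + (\dot{v}/v) (r\partial_r + \lambda).
$$
The {\em solution operators} $\T_j(\lambda)$ on $C^\infty(M)$ are defined by
$\T_0(\lambda) = \id$ and the requirement that
$r^\lambda \sum_j r^j \T_j(\lambda) f$ is formally annihilated by
$\Delta_{g_+} + \lambda(n-\lambda)$. By \eqref{conj}, this is the recursion
\begin{equation}\label{rec}
   j(n-2\lambda-j) \T_j(\lambda) f = \Big[ \big(r \Delta_{h_r}
   + (\dot{v}/v)(r\partial_r+\lambda)\big) \sum_{i<j} r^i \T_i(\lambda) f \Big]_{j-1}.
\end{equation}
Hence $\T_0(\lambda),\dots,\T_N(\lambda)$ are differential operators which are
rational in $\lambda$ and regular away from the zeros of
\begin{equation}\label{b}
   b_N(\lambda) \st \prod_{j=1}^N j(n-2\lambda-j) = (-N)_N (2\lambda-n+1)_N.
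\end{equation}
For $b_N(\lambda) \ne 0$, the definition says that
\begin{equation}\label{U}
   U = \sum_{j=0}^N r^j \T_j(\lambda) f \quad \mbox{satisfies} \quad
   S(n-\lambda-1) U = O(r^N).
\end{equation}

\subsection{Residue families}\label{res-fam}

Following \cite[Definition 6.6.2]{J}, we define
\begin{equation}\label{delta}
   \delta_N(\lambda) \varphi \st \sum_{j=0}^N \T_j^*(\lambda) [v \varphi]_{N-j},
   \quad \varphi \in C^\infty(M_+).
\end{equation}
In particular, $\delta_0(\lambda) = \iota^*$. For $f \in C_c^\infty(M)$ and $U$ as in
\eqref{U}, this means that
\begin{equation}\label{pair}
   \int_M f \, \delta_k(\lambda) \varphi \, dvol(h) = \langle U,\varphi \rangle_k,
   \quad 0 \le k \le N.
\end{equation}

\begin{remark}\label{residue} This agrees with the definition by residues used in
\cite{JO1}. Let $2\lambda-n \notin \Z$, and let $u$ be an eigenfunction with an
expansion
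$u \sim \sum_j r^{\lambda+j} \T_j(\lambda) f + \sum_j r^{n-\lambda+j} \beta_j$. Let
$\varphi \in C_c^\infty(M_+)$, and integrate $r^z u \varphi \, dvol(\bar{g})$ term by
term. The first series contributes the polar parts
$(z+\lambda+k+1)^{-1} \int_M f \delta_k(\lambda)\varphi \, dvol(h)$, $k \in \N_0$. The
second series contributes poles only in $\lambda-n-\N$. Hence
$$
   \Res_{z=-\lambda-1-N} \int_{M_+} r^z u \varphi \, dvol(\bar{g})
   = \int_M f \, \delta_N(\lambda) \varphi \, dvol(h).
$$
\end{remark}

Now let $n \ge 3$, and let $g_+$ be an {\em even Poincar\'e metric} in normal form
relative to $h$. This means that the Taylor series of $h_r$ is even and that the
tensor $E = \Ric(g_+) + n g_+$ satisfies $E = O(r^\infty)$ for odd $n$, and
$E = O(r^{n-2})$ and $\tr_h \iota^*(r^{2-n} E) = 0$ for even $n$. For odd $n$, the
Taylor series of $h_r$ is then determined by $h$. For even $n$, the metric $h$
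determines $h_r$ modulo $r^n$ and $v$ modulo $r^{n+2}$ \cite{FG1}. By \eqref{rec},
the family $\delta_N(\lambda)$ involves $h_r$ only through order $N-2$ and $v$ only
through order $N$. So it depends on $h$ alone, provided that $N \le n+1$ for even $n$.

For these $N$, we write $N = k+l$ with $k = \lfloor N/2 \rfloor$ and
$l = \lceil N/2 \rceil$. The {\em residue family} of order $N$ is
\begin{equation}\label{D}
   D_N^{res}(h;\lambda) \st 2^{2k} k! \left(l-\tfrac{n}{2}-\lambda\right)_k
   \delta_N(\lambda+n-N).
\end{equation}
In terms of $\mu = \lambda+n-N$, this reads
\begin{equation}\label{D-mu}
   D_N^{res}(h;\lambda) = (-1)^k 2^{2k} k! \left(\mu-\tfrac{n}{2}+1\right)_k \delta_N(\mu).
\end{equation}
Since $h_r$ is even, \eqref{rec} shows that $\T_j = 0$ for odd $j$ and that
$(\mu-\frac{n}{2}+1)_j \T_{2j}(\mu)$ is a polynomial in $\mu$. Therefore
$D_N^{res}(h;\lambda)$ is a polynomial in $\lambda$.

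\section{Green's formula and the product formula}\label{proof}

In this section, $h_r$ is an arbitrary smooth family of metrics unless stated
otherwise.

\begin{lem}\label{Green} Let $N \in \N$ and $\lambda \in \C$. Then \eqref{key} holds
for all $U, \varphi \in C^\infty(M_+)$ with $U$ supported over a compact subset of $M$.
\end{lem}

\begin{proof} Put $a = n-2\lambda-N$. By \eqref{shift},
\begin{align*}
   S(\lambda+N-1) & = r\Delta_{\bar{g}} + (a-N+1) \partial_r + (a+\lambda) \dot{v}/v, \\
   S(n-\lambda-1) & = r\Delta_{\bar{g}} - (a+N-1) \partial_r + \lambda \dot{v}/v.
\end{align*}
Let $W = v (U \dot{\varphi} - \dot{U} \varphi)$. The first formula in \eqref{Laplace}
and the product rule give
\begin{multline*}
   v \big( U \, S(\lambda+N-1) \varphi - \varphi \, S(n-\lambda-1) U \big) \\
   = r v \, (U \Delta_{h_r} \varphi - \varphi \Delta_{h_r} U)
   + (r \partial_r - N + 1) W + a \, \partial_r (v U \varphi).
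\end{multline*}
We integrate over $M$ against $dvol(h)$ and take the coefficient of $r^{N-1}$. The
first term on the right-hand side has integral zero for each $r$, since $\Delta_{h_r}$
is symmetric with respect to $dvol(h_r)$. The second term has no coefficient of
$r^{N-1}$. The third term gives $a N \langle U,\varphi \rangle_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] Assume that $b_N(\lambda) \ne 0$. Let
$f \in C_c^\infty(M)$, and apply Lemma \ref{Green} to the function $U$ in \eqref{U}.
The second term in \eqref{key} vanishes because $S(n-\lambda-1) U = O(r^N)$. By
\eqref{pair}, what remains is
$$
   \int_M f \, \delta_{N-1}(\lambda) S(\lambda+N-1) \varphi \, dvol(h)
   = N(n-2\lambda-N) \int_M f \, \delta_N(\lambda) \varphi \, dvol(h).
$$
As $f$ is arbitrary, this is \eqref{step}. Since $\delta_0(\lambda) = \iota^*$,
induction on $N$ gives
$$
   \iota^* S_N(\lambda) = b_{N-1}(\lambda) \, \delta_{N-1}(\lambda) S(\lambda+N-1)
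   = b_N(\lambda) \, \delta_N(\lambda),
$$
which is \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] Only the normalization remains. With $k$, $l$
and $\mu$ as in \eqref{D-mu}, we have
$$
   (-N)_N = (-N)_l (-1)^k k! \quad \mbox{and} \quad
   (2\mu-n+1)_N = 2^N \left(\mu-\tfrac{n-1}{2}\right)_l \left(\mu-\tfrac{n}{2}+1\right)_k.
$$
Hence \eqref{product} and \eqref{D-mu} yield
$$
   \iota^* S_N(\lambda+n-N) = 2^{l-k} (-N)_l \left(\lambda+\tfrac{n+1}{2}-N\right)_l
   D_N^{res}(h;\lambda).
$$
Both sides are polynomials, so this holds for all $\lambda$. Replacing $N$ by $2N$ and
by $2N+1$ gives the two assertions.
\end{proof}

In particular, for an even Poincar\'e metric, $\iota^* S_N(\lambda)$ is determined by
$h$ for all $N$ if $n$ is odd, and for $N \le n+1$ if $n$ is even.

\begin{example} Write $v_j = [v]_j$. For general $h_r$, the recursion \eqref{rec} gives
$(n-2\lambda-1)\T_1(\lambda) = \lambda v_1$. Hence
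$$
   (n-2\lambda-1) \delta_1(\lambda)
   = (n-2\lambda-1) \iota^* \partial_r + (n-\lambda-1) v_1 \iota^* = \iota^* S(\lambda).
$$
For even $h_r$, we have $\delta_1(\lambda) = \iota^* \partial_r$ and
$2(n-2\lambda-2)\T_2(\lambda) = \Delta_h + 2\lambda v_2$. Both sides of \eqref{step}
for $N=2$ then equal
$$
   (n-2\lambda-2) \iota^* \partial_r^2 + (\Delta_h + 2(n-\lambda-2) v_2) \iota^*.
$$
\end{example}

\section{Applications}\label{appl}

In this section, $g_+$ is an even Poincar\'e metric and $N \in \N$, with $2N \le n$ if
$n$ is even.

\subsection{GJMS operators and $Q$-curvatures}

We normalize the GJMS operators by $P_{2N} = \Delta_h^N + \cdots$. For $2N \ne n$, the
$Q$-curvatures are defined by $P_{2N}(1) = (-1)^N (\frac{n}{2}-N) Q_{2N}$. Put
$\kappa_N = (2^{N-1}(N-1)!)^{-2}$. We quote the standard descriptions of $P_{2N}$ and of
the critical $Q$-curvature $Q_n$ as obstructions.\footnote{The sources use the
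non-negative Laplacian and remove the obstruction by a term $r^{n/2+N} \log r \, H$.
The operator $\Delta_{g_+} + n^2/4 - N^2$ maps this term to
$2N r^{n/2+N} H + O(r^{n/2+N+1} \log r)$, which converts their statements into (a) and
(b).}
\begin{itemize}
\item[(a)] (\cite[Propositions 4.2 and 4.3]{GZ}, \cite[Proposition 2.1]{FG2}) For each
$f \in C^\infty(M)$, there is $F \in C^\infty(M_+)$ with $\iota^* F = f$ and
$$
   \left(\Delta_{g_+} + \tfrac{n^2}{4} - N^2\right) (r^{\frac{n}{2}-N} F)
   = r^{\frac{n}{2}+N} (\kappa_N P_{2N} f + O(r)).
$$
\item[(b)] (\cite[Theorems 3.1 and 4.1]{FG2}) For even $n$, there is
$A \in C^\infty(M_+)$ with $\iota^* A = 0$ and
$$
   \Delta_{g_+} (\log r + A) + n = r^n \big((-1)^{\frac{n}{2}} \kappa_{n/2} Q_n + O(r)\big).
$$
\end{itemize}

\subsection{Proof of Theorem \ref{T3}}

Let $\lambda_0 = \frac{n}{2}-N$. Then $b_{2N-1}(\lambda_0) = (2N-1)!^2$ and
$b_{2N}(\lambda_0) = 0$. By \eqref{delta}, we have
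$\delta_k(\lambda) (r\psi) = \delta_{k-1}(\lambda) \psi$ for $k \ge 1$. Since
$\delta_{2N-1}(\lambda)$ is regular at $\lambda_0$, the product formula
\eqref{product} shows that
\begin{equation}\label{two}
   \iota^* S_{2N}(\lambda_0) (r\psi) = 0 \quad \mbox{and} \quad
   \iota^* S_{2N-1}(\lambda_0) (r^{2N-1} \psi) = (2N-1)!^2 \iota^* \psi
\end{equation}
for all $\psi \in C^\infty(M_+)$. By the first relation,
$\iota^* S_{2N}(\lambda_0) \varphi$ depends only on $f = \iota^* \varphi$. So we may
replace $\varphi$ by the function $F$ in (a). By \eqref{conj},
$$
   S(\lambda_0+2N-1) F = r^{2N-1} (\kappa_N P_{2N} f + O(r)).
$$
Now the second relation in \eqref{two} and $(2N-1)!^2 \kappa_N = ((2N-1)!!)^2$ give
\eqref{P-formula}.

For $2N \ne n$, we apply \eqref{P-formula} to the function $1$. Since
$S(\lambda_0+2N-1)(1) = \lambda_0 \dot{v}/v$, division by $\lambda_0$ gives
\eqref{Q-formula}. For $2N=n$, we use $\Delta_{g_+} \log r = -n + r \dot{v}/v$ and
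$\Delta_{g_+} = r S(n-1)$ to write (b) as
$$
   \dot{v}/v + S(n-1) A = r^{n-1} \big((-1)^{\frac{n}{2}} \kappa_{n/2} Q_n + O(r)\big).
$$
We apply $\iota^* S_{n-1}(0)$ to this equation. The first relation in \eqref{two}
removes the term with $A$, and the second evaluates the right-hand side. The result is
\eqref{Q-formula}. \qed

\begin{remark} As $(-2N)_N (\frac{1}{2}-N)_N = ((2N-1)!!)^2$, Theorem \ref{T1} turns
\eqref{P-formula} into Juhl's identity
$D_{2N}^{res}(h;N-\frac{n}{2}) = P_{2N}(h) \iota^*$. In \cite{JO1}, this identity is an
input for the proof of \eqref{P-formula}.
\end{remark}

\section{Epilogue}\label{epi}

The same proof gives the generalization \cite[Theorem 1]{JO2}. Let $g$ be any metric on
$M_+$, and let $h$ be the induced metric on $M$. Every metric with a boundary defining
function has this form in collar coordinates in which the defining function is $r$.
We set
$$
   \NV = \grad_g r, \qquad (n+1)\rho = -\Delta_g r - r \J, \qquad I^2 = |\NV|^2 + 2 r \rho,
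$$
where $2n\J$ is the scalar curvature of $g$. The Laplace-Robin operator of Gover and
Waldron is
$$
   L(\omega) = (n+2\omega-1)(\nabla_\NV + \omega \rho) - r (\Delta_g + \omega \J).
$$
In this section, we replace \eqref{shift} by
$$
   S(\lambda) \st -L(\lambda-n+1) = r \Delta_g - (2\lambda-n+1) \nabla_\NV
   - (\lambda-n+1) (\Delta_g r + 2(\lambda+1)\rho).
$$
We assume the singular Yamabe condition $I^2 = 1 + O(r^{n+1})$. We define $v$ by
$dvol(g) = v \, dr \, dvol(h)$ and put
$\langle U,\varphi \rangle_N = \int_M [vU\varphi]_N \, dvol(h)$. The operators
$\T_j(\lambda)$ are defined by the formal eigenfunctions of $\Delta_{r^{-2}g}$, and
$\delta_N(\lambda)$ by \eqref{delta}. Remark \ref{residue} applies without change.

\begin{prop} In this setting, \eqref{step} and \eqref{product} hold for $1 \le N \le n$.
\end{prop}

\begin{proof} From $\Delta_{r^{-2}g} = r^2 \Delta_g - (n-1) r \nabla_\NV$ we obtain
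$$
   S(n-\lambda-1) = r^{-\lambda-1} \circ (\Delta_{r^{-2}g} + \lambda(n-\lambda))
   \circ r^\lambda + \lambda(n-\lambda) r^{-1} (I^2-1).
$$
The last term is $O(r^n)$, so \eqref{U} remains true for $N \le n$.

Next, let $a = n-2\lambda-N$ and $Y = U \grad_g \varphi - \varphi \grad_g U$. The
first-order terms of $S(\lambda+N-1)$ and $S(n-\lambda-1)$ are those in Lemma
\ref{Green}, with $\nabla_\NV$ in place of $\partial_r$. Their zeroth-order terms differ
by $a(\Delta_g r + 2N\rho)$. Hence
\begin{multline*}
   r^{-N} \big( U \, S(\lambda+N-1)\varphi - \varphi \, S(n-\lambda-1) U \big) \\
   = \dv_g \big( r^{1-N} Y + a r^{-N} U \varphi \, \NV \big) + a N r^{-N-1} I^2 U \varphi.
\end{multline*}
We integrate over $M$ against $v \, dvol(h)$ and take the coefficient of $r^{-1}$. The
divergence becomes the $r$-derivative of a function of the form $r^{-N}$ times a smooth
function, so it does not contribute. Since $I^2 = 1 + O(r^{N+1})$, we arrive at
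\eqref{key}. From here on, the proof of Theorem \ref{T2} applies word for word.
\end{proof}

\end{document}
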